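\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}
\usepackage{enumerate}

\theoremstyle{plain}
  \newtheorem{theorem}{Theorem}
  \newtheorem{corollary}[theorem]{Corollary}
  \newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
  \newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
  \newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\GG}{\mathbb G}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\B}{\mathcal B}
\newcommand{\F}{\mathcal F}
\newcommand{\K}{\mathcal K}
\newcommand{\N}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\W}{\mathcal W}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\Z}{\mathcal Z}
\newcommand{\p}{\mathfrak p}
\newcommand{\ori}{\mathfrak o}
\newcommand{\ren}{\mathrm{ren}}
\newcommand{\BM}{\mathrm{BM}}
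\newcommand{\sst}{\mathrm{ss}}
\renewcommand{\setminus}{\smallsetminus}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tot}{Tot}

\begin{document}
\title[A unique degree map]{There is a unique degree map for\\ renormalized 0-cycles on Artin stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Once Borel--Moore homology is renormalized to satisfy proper descent, real and complex Artin stacks with proper good moduli spaces carry exactly one theory of degrees which counts ordinary points and respects closed immersions. These degrees do not change under variation of GIT. For real stacks whose stabilizers contain no circle, no renormalization is needed.
\end{abstract}
\maketitle

A moduli problem with strictly semistable objects usually leads to an Artin stack with a proper good moduli space in the sense of \cite{Alp}. To extract numbers from such a stack, one needs degrees of 0-cycles. Edidin, Geraschenko, and Satriano \cite{EGS} proved that any degree map on Chow groups which is compatible with closed immersions must vanish on ordinary points. The known methods of integration therefore ask for less. For a smooth stack with a stable point one can integrate on a Deligne--Mumford modification \cite{EM,ES}, and the result is compatible with a restricted class of lci morphisms. For certain moduli of objects in abelian categories there are the invariants of \cite{Joy}, which change when one crosses a wall.

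In this paper we keep both requirements of \cite{EGS} and change the group of cycles. Let $k$ be $\RR$ or $\CC$. All algebraic stacks are of finite type over $k$ with affine diagonal, and all coefficients are rational. The Borel--Moore homology of topological stacks does not satisfy descent along proper surjections; it fails already for the map from a point to $BS^1$. Forcing descent (Notation \ref{not:ren}) gives \emph{renormalized} groups $H^\ren_i(\X)$, covariant for proper representable morphisms, together with natural maps
\[
  \nu\colon H^\ren_i(\X)\to H^\BM_i(\X(k)).
\]
Call $\X$ \emph{circle-free} if no $k$-point has an automorphism group containing a circle. In this case $\nu$ is an isomorphism, so nothing changes for schemes or Deligne--Mumford stacks. An \emph{ordinary point} is a closed immersion $\Spec k\to\X$.

\begin{theorem}\label{thm:main}
  There is a unique family of linear maps
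  \[
    \{\deg_\X\colon H^\ren_0(\X)\to\QQ \mid \X\text{ has proper good moduli space}\}
  \]
  such that
  \begin{enumerate}[{\rm (i)}]
    \item\label{item:point} every ordinary point has degree $1$, and
    \item\label{item:closed} $\deg_\X\circ f_*=\deg_\Z$ for every closed immersion $f\colon\Z\to\X$.
  \end{enumerate}
  Moreover, {\rm(\ref{item:closed})} holds for every proper representable morphism. If $L$ is a line bundle on $\X$, and $\X^\sst$ is its semistable locus relative to the good moduli space, then $\deg_\X(\alpha)=\deg_{\X^\sst}(\alpha|_{\X^\sst})$ for all $\alpha$.
\end{theorem}

The stacks in the theorem need not be smooth, need not be global quotients, and need not have a stable point. A complex stack with good moduli space is circle-free only if it is Deligne--Mumford. Over $\RR$, however, every quotient by a split torus is circle-free, including the counterexample of \cite{EGS}. For such stacks the theorem is about ordinary homology.

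\begin{corollary}\label{cor:real}
  On circle-free real stacks with proper good moduli spaces, there is a unique family of linear maps $H_0^\BM(\X(\RR))\to\QQ$ satisfying {\rm(\ref{item:point})} and {\rm(\ref{item:closed})}, and it has the further properties in Theorem \ref{thm:main}. No such family exists if the stabilizer $\SO_2$ is also allowed.
\end{corollary}

A proper scheme has a degree map because its Borel--Moore homology is its ordinary homology. The same is true of our stacks after they are enlarged.

\begin{theorem}\label{thm:ind}
  For stacks with proper good moduli spaces there are maps $\kappa\colon H_i^\ren(\X)\to H_i(\X(k))$ which commute with proper representable pushforward and refine $\deg_\X$. Every such $\X$ admits a chain of closed immersions $\X=\N_0\subseteq\N_1\subseteq\cdots$, inducing isomorphisms on good moduli spaces and on ordinary homology, for which $\kappa$ gives isomorphisms
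  \[
    \varinjlim_j H^\ren_i(\N_j)\cong H_i(\X(k))\qquad\text{for all }i.
  \]
\end{theorem}

Locally, the degree is given by the Thom class of a moment map, a class familiar from non-abelian localization \cite{Wit}. The main point is a moving lemma: every renormalized 0-cycle becomes a combination of ordinary points in a larger stack. Its proof is modeled on MacPherson's graph construction. It gives uniqueness, and it also kills the obstructions to gluing the local Thom classes. The word ``renormalized'' is borrowed from \cite{DG}, where the de Rham pushforward from a stack is modified in a similar spirit.

\begin{notation}\label{not:charts}
  From now on $\pi\colon\X\to X$ is a good moduli space with $X$ separated, and $\X_x$ is the fiber over $x\in X(k)$. By \cite[Theorem 6.1]{AHR}, $X$ has a Nisnevich cover by finitely many affine schemes $U$ with $\X\times_XU\cong[V/\GL_n]$ and $V$ affine. We call these \emph{charts}. The maps $U(k)\to X(k)$ are jointly surjective local homeomorphisms. Over a chart, the topological stack $\X(k)$ is $[V(k)/G]$, where $G=\GL_n(k)$.

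  Let $K\subseteq G$ be $\mathrm O(n)$ or $\mathrm U(n)$. Let $\p$ be the space of self-adjoint matrices, $d$ its real dimension, and $\ori$ the orientation character of $K$ on $\p$. For a locally compact $K$-space $S$, we write $H^*_K(S)$ for Borel equivariant cohomology, and
  \[
    H^*_{K,c}(S)=H^*\bigl(BK,\,R\Gamma_c(S,\QQ)\otimes\ori\bigr).
  \]
  We use the six operations for sheaves on topological stacks, for which see \cite{Kha} and \cite{HM}. All functors on such sheaves are derived.
\end{notation}

\begin{notation}\label{not:ren}
  A \emph{cover} of $\X$ is a proper representable surjection of finite-dimensional topological stacks $P\to\X(k)$ such that no stabilizer of $P$ contains a circle. To construct one, choose a locally finite covering of $X(k)$ by compact sets which lift to charts. Over each of them take the bundle of complete real flags in the tautological bundle, and form the disjoint union. The stabilizers are then groups of real triangular matrices.

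  Let $P_\bullet$ be the \v Cech nerve of a cover, with maps $\pi_\bullet\colon P_\bullet\to X(k)$. The simplicial maps are proper, so we may set
  \[
    \K_\X=\Tot(\pi_{\bullet!}\QQ),\qquad H^i_\ren(\X)=H^i(X(k),\K_\X).
  \]
  Covers pull back along a proper representable morphism $f\colon\X'\to\X$, which gives a map $f^*\colon H^i_\ren(\X)\to H^i_\ren(\X')$.

  If $X$ is proper, then $H^*_\ren(\X)$ is the cohomology of $\Tot R\Gamma_c(P_\bullet,\QQ)$, and we define $H_i^\ren(\X)$ to be the dual of $H^i_\ren(\X)$. Restriction to an open substack with proper good moduli space is dual to extension by zero. The map $\nu$ is dual to the map induced by $\pi_!\QQ\to\K_\X$. If $\X$ is circle-free, then $\X(k)$ is its own cover, so $\nu$ is an isomorphism.
\end{notation}

\begin{lemma}\label{lem:chart}
  The complex $\K_\X$ is bounded below and independent of the cover. Over a chart it is $q_!b_*\ori[d]$, where
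  \[
    [V(k)/K]\xrightarrow{\ b\ }V(k)/K\xrightarrow{\ q\ }U(k).
  \]
  In this description, $f^*$ is pullback along the corresponding proper map of $K$-spaces.
\end{lemma}

\begin{proof}
  Over the chart, $P_\bullet=[S_\bullet/G]$, where $S_\bullet$ is the \v Cech nerve of a proper equivariant surjection $S_0\to V(k)$. The map $[S_m/K]\to[S_m/G]$ is a bundle with contractible fiber $K\backslash G$, and its vertical tangent bundle is associated to $\p$. Integration along the fibers gives $\pi_{m!}\QQ\cong q_{m!}b_{m!}\ori[d]$, where $b_m$ and $q_m$ are the analogues of $b$ and $q$ for $S_m$. The stabilizers of $K$ on $S_m$ are compact and contain no circle, so they are finite. As our coefficients are rational, $b_{m!}\cong b_{m*}$.

  Proper cohomological descent \cite[\S5.3]{Del} now identifies the totalization with $q_!b_*\ori[d]$. All of these identifications are natural for proper equivariant maps. Two covers are compared by their fiber product, which is again a cover.
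\end{proof}

In particular, if $C\subseteq U(k)$ is compact with preimage $V_C\subseteq V(k)$, then
\begin{equation}\label{eq:sections}
  H^i(C,\K_\X)=H^{i+d}_{K,c}(V_C).
\end{equation}
Thus the stalk $\mathcal H^i(\K_\X)_x$ is $H^i_\ren(\X_x)$, and forming $\K_\X$ commutes with restriction to closed subspaces of $X$. If $X$ is proper, each $H^i_\ren(\X)$ is finite-dimensional, by the Mayer--Vietoris spectral sequence for a finite covering by compact semialgebraic subsets of charts.

A \emph{stable point} is a proper morphism $y\colon\Spec k\to\X$. Ordinary points are stable. We say $c\in H^0_\ren(\X)$ is \emph{normalized} if $y^*c=1$ in $H^0_\ren(\Spec k)=\QQ$ for every stable point $y$. Note that $y^*c$ depends only on the germ of $c$ at $\pi(y)$.

Given an affine $\GL_n$-scheme $V$, embed it as a closed subscheme of a representation. Choose an inner product which is $K$-invariant and for which $\p$ acts by self-adjoint operators. Define the $K$-equivariant map $\mu\colon V(k)\to\p$ by $\langle\mu(v),\xi\rangle=\langle\xi v,v\rangle$, and let $Z=\mu^{-1}(0)$. The function $t\mapsto|e^{t\xi}v|^2$ is convex, so
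\begin{equation}\label{eq:convex}
  2\langle\mu(v),\xi\rangle\ \le\ |e^\xi v|^2-|v|^2\ \le\ 2\langle\mu(e^\xi v),\xi\rangle .
\end{equation}

\begin{lemma}\label{lem:thom}
  Let $\X=[V/\GL_n]$ with $V$ affine. Then $Z\to X(k)$ is proper, and $\X$ has a normalized class.
\end{lemma}

\begin{proof}
  A vector $v$ of the ambient representation with $\mu(v)=0$ has closed $\GL_n(\CC)$-orbit by \cite{KN}. (When $k=\RR$, the remaining components of the complex moment map vanish automatically at real vectors.) If $v\neq0$, some homogeneous invariant of positive degree is therefore non-zero at $v$. Since $\mu$ is homogeneous, properness follows from compactness of the unit sphere.

  The pullback by $\mu$ of the equivariant Thom class of $\p$ is supported on $Z$. By Lemma \ref{lem:chart} it defines a class $c\in H^0_\ren(\X)$. A stable point $y$ is given by some $v\in V(k)$ whose orbit map $G\to V(k)$ is proper. Identifying $K\backslash G$ with $\p$ by the exponential, we see that $y^*c$ is the topological degree of the map $\xi\mapsto\mu(e^\xi v)$. Since $|e^\xi v|\to\infty$ as $|\xi|\to\infty$, (\ref{eq:convex}) shows that this map points outward on large spheres. Its degree is therefore $1$.
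\end{proof}

The next lemma is the local form of the moving lemma.

\begin{lemma}\label{lem:key}
  Let $\Y=[V/\GL_n]$, with $V$ affine, have good moduli space $\Spec k$. Let $E$ be the tautological bundle, and let $\B$ be the total space of $(E\oplus E^\vee)^{\oplus N}$. Let $O$ be an open neighborhood of the image $o$ of the zero section in the $k$-points of the good moduli space of $\B$. For $i<N-n-d$ there are linear maps
  \[
    r\colon H^i(O,\K_\B)\to H^i_K(Z),
  \]
  compatible with multiplication by $H^*(\Y(k))$, such that
  \begin{enumerate}[{\rm (a)}]
    \item\label{item:kernel} if $r(c)=0$, then $c|_\Y=0$ in $H^i_\ren(\Y)$, and
    \item\label{item:values} for $i=0$, each value of the function $r(c)$ is $y^*c$ for some ordinary point $y$ of $\B$ over $O$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Write $\B=[(V\times B)/\GL_n]$, where $B=\Mat_{n\times N}\times\Mat_{N\times n}$ and $g\cdot(A,A')=(gA,A'g^{-1})$. Consider the Stiefel manifold
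  \[
    S=\{(A,A^*)\mid AA^*=I\}\subseteq B(k).
  \]
  It is compact, $K$-invariant, and $(N-n-1)$-connected. So multiplying a $K$-space by $S$ does not change $H^m_K$ or $H^m_{K,c}$ for $m<N-n$. For $s\in S$, both $g$ and $g^{-1}$ are linear functions of $gs$. Hence $(v,\epsilon s)$ is an ordinary point of $\B$ for all $v\in V(k)$ and $\epsilon>0$. Moreover, $|e^\xi s|\to\infty$ as $|\xi|\to\infty$, uniformly in $s$.

  By Lemma \ref{lem:thom}, $Z$ is compact. Choose a continuous $K$-invariant function $\phi\colon V(k)\to[0,1]$ which has compact support and equals $1$ on $Z$. Let $C$ consist of $o$ and the images in the good moduli space of the points $(v,t\phi(v)s)$, where $v\in V(k)$, $s\in S$, and $0\le t\le\epsilon$. Every point $(v,0)$ maps to $o$, so $C$ is compact, and $C\subseteq O$ if $\epsilon$ is small. Fix such an $\epsilon$.

  Now define a closed $K$-invariant subset of $V(k)\times\p$ by
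  \[
    R=(Z\times\p)\cup\{(v,t\mu(v))\mid v\in V(k),\ t\ge0\},
  \]
  and a $K$-equivariant map
  \[
    \Phi\colon R\times S\to(V\times B)_C,\qquad \Phi(v,\xi,s)=e^\xi\cdot(v,\epsilon\phi(v)s).
  \]
  We claim $\Phi$ is proper. On $R$ we have $\langle\mu(v),\xi\rangle=|\mu(v)|\,|\xi|$, so (\ref{eq:convex}) gives
  \[
    |e^\xi v|^2\ge|v|^2+2|\mu(v)|\,|\xi|.
  \]
  Along a sequence on which $\Phi$ is bounded, both $v$ and $|\mu(v)|\,|\xi|$ are therefore bounded. If $|\xi|\to\infty$ along a subsequence, then $\mu(v)\to0$, so we may assume that $v$ converges to a point of $Z$. Then $\phi(v)\to1$, and the second coordinate of $\Phi$ is unbounded. This contradiction proves the claim.

  By (\ref{eq:sections}), a class $c\in H^i(O,\K_\B)$ has a pullback $\Phi^*c\in H^{i+d}_{K,c}(R\times S)=H^{i+d}_{K,c}(R)$. The complement of $Z\times\p$ in $R$ is $(V(k)\setminus Z)\times[0,\infty)$, which has no compactly supported cohomology. So restriction and the Thom isomorphism give
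  \[
    H^{i+d}_{K,c}(R)\cong H^{i+d}_{K,c}(Z\times\p)\cong H^i_K(Z).
  \]
  Let $r(c)$ be the image of $\Phi^*c$. This is compatible with multiplication by $H^*(\Y(k))=H^*_K(V(k))$, because $(v,\xi)\mapsto e^\xi v$ is equivariantly homotopic to $(v,\xi)\mapsto v$.

  The set $R$ contains $V(k)\times\{0\}$. Letting $\epsilon$ go to $0$ gives a proper equivariant homotopy from the restriction of $\Phi$ to $V(k)\times\{0\}\times S$ to the map $(v,s)\mapsto(v,0)$. Thus $\Phi^*c$ restricts on $V(k)\times\{0\}$ to $c|_\Y$, which proves (\ref{item:kernel}). For $i=0$, the value of $r(c)$ at $v\in Z$ is the integral of $c$ over the map $\xi\mapsto e^\xi(v,\epsilon s)$. This is $y^*c$ for $y=(v,\epsilon s)$, which proves (\ref{item:values}).
\end{proof}

We do not assume that $\X$ has enough vector bundles, so we globalize using cones.

\begin{notation}\label{not:cones}
  For a coherent sheaf $\F$ on $\X$, let $\W(\F)=\Spec_\X\Sym\F$. Its good moduli space is $\Spec_X\pi_*\Sym\F$, which is of finite type and contains $X$ as its vertex \cite[Lemma 4.14, Theorem 4.16]{Alp}. Let $\N(\F)\subseteq\W(\F)$ be the preimage of the vertex. It contains the zero section $\X$ and has good moduli space $X$. The stack
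  \[
    \cP(\F)=[(\W(\F)\setminus\N(\F))/\GG_m]
  \]
  has good moduli space $\Proj_X\pi_*\Sym\F$, which is proper over $X$. For a line bundle $L$, the stack $\cP(L)$ is the open substack $\X^\sst$ of Theorem \ref{thm:main}. The stack $\cP(\F\oplus\mathcal O)$ contains $\W(\F)$ as the preimage of an open subspace of its good moduli space, and contains $\X$ as a closed substack.

  We say $\F$ is \emph{large} if for every $x\in X(k)$ there is a presentation $\X_x=[V/\GL_n]$ with $V$ affine, and a surjection $\F|_{\X_x}\to E\oplus E^\vee$. The integers $n$ which occur are bounded, since $\F$ is coherent. Given a large $\F$, we write
  \[
    \W_j=\W(\F^{\oplus j}),\qquad \N_j=\N(\F^{\oplus j}),\qquad \K_j=\K_{\N_j}.
  \]
  The $\K_j$ form an inverse system of complexes on $X(k)$, with $\K_0=\K_\X$.
\end{notation}

Large sheaves exist. For a chart, the morphism $u\colon\X\times_XU\to\X$ is affine, so $u^*u_*(E\oplus E^\vee)\to E\oplus E^\vee$ is surjective. Some coherent subsheaf of $u_*(E\oplus E^\vee)$ already surjects, and we take the sum of these over the charts.

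The pullback of a large sheaf along a representable morphism $\X'\to\X$ is large. Indeed, over a fiber $\X'_{x'}$ the frame bundle of $E$ is an algebraic space which is affine over a cohomologically affine stack, so it is affine by Serre's criterion.

\begin{lemma}\label{lem:global}
  Let $\X$ be a stack with separated good moduli space, and let $\F$ be a large sheaf.
  \begin{enumerate}[{\rm (a)}]
    \item\label{item:moving} For $m\gg0$, if $c\in H^0_\ren(\W_m)$ vanishes at all ordinary points, then $c|_\X=0$.
    \item\label{item:exists} There is a normalized class on $\X$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Choose $N$ greater than $n+d$ for all the presentations in the definition of largeness. Fix $j$ and $x\in X(k)$, and let $\Y$ be the fiber of $\N_j$ over $x$. It is affine over $\X_x$, so Lemma \ref{lem:key} applies to it, and the stack $\B$ of that lemma is a closed substack of $\W_{j+N}$. Since $H^i_K(Z)=0$ for $i<0$, we obtain the following statement.
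  \begin{itemize}
    \item[$(*)$] Let $c$ be a degree $i$ class of $\K_{\W_{j+N}}$ on a neighborhood $O$ of $x$. Suppose that $i<0$, or that $i=0$ and $c$ vanishes at all ordinary points over $O$. Then $c$ maps to zero in $\mathcal H^i(\K_j)_x$.
  \end{itemize}
  The complex $\K_{j+N}$ is the restriction of $\K_{\W_{j+N}}$ to $X(k)$. So $(*)$ shows that $\K_{j+N}\to\K_j$ is zero on cohomology sheaves of negative degree.

  The space $X(k)$ has cohomological dimension at most $\delta=2\dim X$. A map of bounded below complexes which is zero on cohomology sheaves raises the filtration of the hypercohomology spectral sequence by one step. So a composite of $\delta+1$ such maps is zero on hypercohomology. Setting $l=(\delta+1)N$, we conclude that
  \begin{equation}\label{eq:zero}
    H^*(X(k),\tau_{<0}\K_l)\to H^*(X(k),\tau_{<0}\K_0)\quad\text{is zero.}
  \end{equation}
  For each $j$ we also have an exact sequence
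  \begin{equation}\label{eq:exact}
    H^0(X(k),\tau_{<0}\K_j)\to H^0_\ren(\N_j)\to\Gamma(X(k),\mathcal H^0\K_j)\to H^1(X(k),\tau_{<0}\K_j).
  \end{equation}

  For (\ref{item:moving}), take $m\ge l+N$. By $(*)$, the restriction of $c$ to $\N_l$ maps to zero in $\Gamma(X(k),\mathcal H^0\K_l)$. By (\ref{eq:exact}) and (\ref{eq:zero}), its restriction to $\X$ is zero.

  For (\ref{item:exists}), Lemma \ref{lem:thom} gives a normalized class on $\W_{l+N}\times_XU$ for each chart $U$. Near any $x\in X(k)$, the difference of two of these classes vanishes at all ordinary points. By $(*)$, their restrictions glue to a global section of $\mathcal H^0\K_l$. By (\ref{eq:exact}) and (\ref{eq:zero}), the image of this section in $\Gamma(X(k),\mathcal H^0\K_0)$ lifts to $H^0_\ren(\X)$. Each germ of the lift is the restriction of a normalized class, so the lift is normalized.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
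  We first construct a canonical class $\theta_\X\in H^0_\ren(\X)$ whenever $X$ is separated. Choose a large sheaf $\F$ and $m\gg0$. By Lemma \ref{lem:global}(\ref{item:exists}), applied to the stack $\W_m$, there is a normalized class on $\W_m$. Let $\theta_\X$ be its restriction to $\X$. By Lemma \ref{lem:global}(\ref{item:moving}), this does not depend on the normalized class. It does not depend on $\F$ or $m$ either: the cones for two choices are closed substacks of the cone for a third, and normalized classes restrict to normalized classes. Note that $\theta_\X$ is itself normalized.

  Let $f\colon\X'\to\X$ be proper and representable. Then $f^*\F$ is large, and its $m$-th cone is $\W_m\times_\X\X'$. The projection to $\W_m$ is proper and representable, so it takes stable points to stable points and pulls normalized classes back to normalized classes. Hence
  \begin{equation}\label{eq:functorial}
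    f^*\theta_\X=\theta_{\X'}.
  \end{equation}
  When $X$ is proper, set $\deg_\X(\alpha)=\alpha(\theta_\X)$. Then (\ref{item:point}) holds, and (\ref{item:closed}) holds for all proper representable morphisms.

  Next we prove uniqueness. Take $m\gg0$, and consider the closed immersion $\iota\colon\X\to\overline\W=\cP(\F^{\oplus m}\oplus\mathcal O)$. The stack $\overline\W$ has proper good moduli space, and ordinary points of $\W_m$ are ordinary points of $\overline\W$. By Lemma \ref{lem:global}(\ref{item:moving}), a class in $H^0_\ren(\overline\W)$ which vanishes at all ordinary points restricts to zero on $\X$. These vector spaces are finite-dimensional, so dually every $\alpha\in H_0^\ren(\X)$ satisfies
  \begin{equation}\label{eq:moving}
    \iota_*\alpha=a_1[y_1]+\cdots+a_s[y_s]
  \end{equation}
  for some $a_t\in\QQ$ and ordinary points $y_t$ of $\overline\W$. Conditions (\ref{item:point}) and (\ref{item:closed}) force the degree of $\alpha$ to be $\sum a_t$.

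  Finally, let $L$ be a line bundle on $\X$, and pull it back to $\overline\W$. Pushforward to a good moduli space is exact, so sections of powers of $L$ on a closed substack extend locally on the good moduli space. It follows that $\overline\W{}^\sst\cap\X=\X^\sst$, and that every ordinary point of $\overline\W$ is semistable. Restriction to open substacks commutes with proper pushforward, by base change. Restricting (\ref{eq:moving}) to $\overline\W{}^\sst$ thus gives $\deg_{\X^\sst}(\alpha|_{\X^\sst})=\sum a_t=\deg_\X(\alpha)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:real}]
  Existence follows from Theorem \ref{thm:main}, since $\nu$ is an isomorphism. For uniqueness, it suffices to check that the stack $\overline\W$ in (\ref{eq:moving}) is circle-free when $\X$ is. The group $\GG_m$ acts with finite stabilizers on the good moduli space of a cone, away from the vertex. So each stabilizer of $\overline\W$ has a subgroup of finite index which embeds in a stabilizer of $\X$, as required.

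  Now let $\SO_2$ act on $\PP^2$ by rotating the coordinates $x$ and $y$, and let
  \[
    \X=[(\PP^2\setminus V(x^2+y^2,z))/\SO_2].
  \]
  Its good moduli space is $\PP^1$, and $(1:0:1)$ is an ordinary point. This point lies in the closed substack $[D/S^1]$ of $\X(\RR)$, where $D$ is the closed unit disc in the plane $z=1$. We have $H_0^\BM([D/S^1])=H_0^\BM(BS^1)=H^{-1}(BS^1)=0$. So the class of the point in $H_0^\BM(\X(\RR))$ is zero, and (\ref{item:point}) cannot hold.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ind}]
  Multiplication by $\theta_\X$ is a map $H^i(\X(k))\to H^i_\ren(\X)$ of finite-dimensional vector spaces. Let $\kappa$ be its dual. It refines $\deg_\X$, and it commutes with proper representable pushforward by (\ref{eq:functorial}). Take $\N_j$ as in Notation \ref{not:cones}. Scaling retracts $\N_j(k)$ onto $\X(k)$. Let $\mathcal A=\pi_*\QQ$. Multiplication by the classes $\theta_{\N_j}$ gives compatible maps $\mathcal A\to\K_j$, and it suffices to show that they induce isomorphisms of pro-systems on hypercohomology.

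  We use the following theorem of Neeman and Schwarz \cite{Nee,Sch}; see \cite{RS} for $k=\RR$. For any affine $\GL_n$-scheme $V$, there is a $K$-equivariant deformation retraction of $V(k)$ onto $Z$ which preserves the fibers of the map to the good moduli space. Since $Z$ is proper over that space, we get $\mathcal H^*(\mathcal A)_x=H^*(\X_x(k))$. Now let $\Y$ be the fiber of $\N_j$ over $x$. Scaling retracts $\Y(k)$ onto $\X_x(k)$, so the same theorem identifies $\mathcal H^*(\mathcal A)_x$ with the target $H^*_K(Z)$ of the map $r$ which Lemma \ref{lem:key} attaches to $\Y$.

  Fix $i_0\ge0$, and choose $N$ greater than all the numbers $n+d+i_0$. Write $\theta$ for $\theta_{\W_{j+N}}$. It is normalized, so $r(\theta)=1$ by Lemma \ref{lem:key}(\ref{item:values}). Hence $r(a\theta)=a$ for all $a\in\mathcal H^i(\mathcal A)_x$ with $i\le i_0$, and $\mathcal H^i\mathcal A\to\mathcal H^i\K_{j+N}$ is injective. For any class $c$ of degree $i\le i_0$ defined near $x$, we have $r(c-r(c)\theta)=0$. By Lemma \ref{lem:key}(\ref{item:kernel}), the image of $c$ in $\mathcal H^i(\K_j)_x$ comes from $\mathcal H^i(\mathcal A)_x$.

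  Let $\mathcal C_j$ be the cone of $\mathcal A\to\K_j$. We have shown that for $j\ge N$ the map $\mathcal C_{j+N}\to\mathcal C_j$ is zero on cohomology sheaves of degree less than $i_0$. As in the proof of (\ref{eq:zero}), a composite of $\delta+1$ of these maps is zero on hypercohomology in those degrees. Since $i_0$ was arbitrary, the theorem follows.
\end{proof}

\begin{remark}
  Suppose $\X$ is a smooth circle-free real stack of dimension $e$ with proper good moduli space. Capping with the fundamental class and applying Corollary \ref{cor:real} gives a canonical integral
  \[
    \int_{\X(\RR)}\colon H^e(\X(\RR),\mathrm{or})\to\QQ,
  \]
  where $\mathrm{or}$ is the orientation sheaf. It agrees with the usual integral on every semistable locus $\X^\sst$ which is Deligne--Mumford. So these real intersection numbers are defined on a circle-free wall, and are the same on both sides of it. There is no conflict with \cite{EGS}, because an algebraic cycle gives a rational class on the real locus only after it has been oriented.
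\end{remark}

\begin{remark}
  Theorem \ref{thm:main} does not assign a degree to every algebraic 0-cycle on a complex stack, and by \cite{EGS} it cannot. The map $\nu$ is in general neither injective nor surjective. Cycles supported on a closed Deligne--Mumford substack have renormalized classes, but a cycle with infinite stabilizers need not. In particular, we do not obtain the Hirzebruch--Riemann--Roch theorem which is also asked for in \cite{EGS}.
\end{remark}

\end{document}
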